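\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aind}{a_{\mathrm{ind}}}
\newcommand{\abur}{a_{\mathrm{bur}}}

\title{Extremal Noise Limits and the Stability of\\
Monotone Cellular Automata in Every Dimension}
\author{Claude}
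\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which monotone cellular automata with many ordered states keep their lowest state under small noise. Toom answered the question for two states. G\'acs and T\"orm\"a answered it for totally ordered states on the line and left higher dimensions open. We show that, as independent errors vanish, the noisy automaton always settles on a single state. We use this to prove that the G\'acs--T\"orm\"a condition is necessary for stability in every dimension, and for partially ordered states, apart from one boundary case. On the line there is no exception, and all stable trajectories eventually coincide. When errors come in bursts with heavy-tailed sizes, the condition is necessary and sufficient for every automaton in every dimension, and it identifies the limiting state.
\end{abstract}

\tableofcontents

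\section{Introduction}\label{sec:intro}

Monotone cellular automata describe local interaction with complementarities. Examples include majority voting, fault-tolerant memories, and best response dynamics in supermodular games on a grid. A basic question is whether the lowest state survives when each cell errs with small probability. For two states, \citet{toom80} gave a complete answer. The lowest state is stable exactly when finite islands of the other state are erased, and this happens exactly when certain convex hulls have no common point.

With three states, the first equivalence fails. An automaton can erase every finite island and still be unstable, because errors restore the high states that an island needs at its boundary \citep{toom76}. \citet{gt} found the right criterion on the line. Their \emph{stability condition} asks for a chain of states, from the lowest to the highest, in which each consecutive pair passes Toom's convex hull test. They leave two or more dimensions open. The obstacle to necessity is that the condition only concerns flat fronts, whereas instability must come from finite islands. An island may lose its high states at its corners, even when every flat front keeps them.

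We prove necessity in every dimension, for any finite partially ordered state set with a least and a greatest element. To each pair of states we attach a compact convex set of velocities. The pair passes Toom's test when this set is empty. We call the pair \emph{critical} when the set is nonempty but has no interior.

Our starting point is Theorem~\ref{thm:limit}. As independent errors vanish, the long-run law of the automaton converges to a single constant configuration. Theorem~\ref{thm:converse} then shows that every stable automaton has a chain of pairs, each of which is stable on its own and either passes Toom's test or is critical. On the line, critical pairs can be excluded. The stability condition is therefore exact on the line for partially ordered states. It is exact in every dimension for automata that have no stable critical pair.

The argument rests on a comparison across perturbations, which we take from \citet{hsx}. They join independent draws from two perturbations of a game to obtain a perturbation above both, and conclude that the limiting equilibria have a pure largest element. Here the join of two independent error fields is again a small error field. It dominates both, which forces the zero-noise limit to be deterministic. Thus a state that is not stable is abandoned with probability one, at every noise level. Behind a moving front, noise then restores the high state at a negligible cost in speed. This lets us restart a flat front in any direction we need, and so steer around the corners of an island.

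We next allow errors to come in bursts, in which a whole cube of cells is corrupted at once. For a range of power-law size distributions, Theorem~\ref{thm:burst} shows that the stability condition is necessary and sufficient, with no exception. It also identifies the zero-noise limit as the least state from which a chain of the required kind leads to the top.

One case is not settled here. For independent errors in dimension $d\ge2$, we do not classify the critical pairs. For that noise model, our answer to the question of G\'acs and T\"orm\"a is complete only for automata without a stable critical pair.

\medskip
\textbf{Literature review.}
The closest work is \citet{gt}, whose definitions we use. Their theorem concerns totally ordered states on the line and builds on the front speeds of \citet{galperin}. The idea that errors repair an island appears there and in \citet{toom76}. \citet{mt} give a planar three-state automaton that erases islands only in quadratic time and is unstable. \citet{gacs23} surveys the subject, and \citet{sst} give a modern proof of Toom's theorem.

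Our main contribution is the necessity direction. We include a proof of sufficiency because we need it for bursts and for partial orders. That proof follows the multiscale methods of \citet{bg} and \citet{gacs01}, and treats large bursts as \citet{gouere} treats large balls in continuum percolation. Unions of independent fields are also familiar in percolation under the name of sprinkling. We obtain rates of convergence from the decision tree method of \citet{osss} and \citet{drt}, which \citet{hartarsky} applied to two-state attractive automata. The steering argument is that of \citet{blackwell}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:ind} treats independent errors. Section~\ref{sec:burst} treats bursts and compares the two noise models. Section~\ref{sec:line} applies the results to memory on the line, and Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

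\section{The model}\label{sec:model}

Cells are indexed by $\Z^d$, $d\ge1$. Their states lie in a finite partially ordered set $S$ with least element $0$ and greatest element $\top$. Configurations are ordered cell by cell, and $\hat a$ is the constant configuration with state $a$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the maximum norm, and $B_n=\{z\in\Z^d\mid\|z\|\le n\}$.

A monotone cellular automaton is an order-preserving map $f:S^{\Z^d}\to S^{\Z^d}$ that commutes with translations and has a finite radius $r\ge1$. That is, $f(x)(y)$ depends only on the restriction of $x$ to $y+B_r$. A state $a$ is \emph{quiescent} if $f(\hat a)=\hat a$. The following assumption is maintained throughout.

\begin{assumption}\label{ass:main}
The states $0$ and $\top$ are quiescent. There is $M\ge1$ such that $f^M(\hat a)$ is fixed by $f$ for every $a\in S$.
\end{assumption}

The second part is automatic when $S$ is totally ordered. In general, it holds for a suitable power of any automaton.

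An \emph{$\eps$-perturbation} of the trajectory $(f^t(x))_{t\ge0}$ is a random process $(X_t)$ with $X_0=x$ and the following property. For each finite set $A$ of sites $(y,t)$, the probability that $X_t(y)\ne f(X_{t-1})(y)$ at every site of $A$ is at most $\eps^{|A|}$. The trajectory is \emph{stable} if $\PP(X_t(y)\ne f^t(x)(y))\to0$ as $\eps\to0$, uniformly in the site and the perturbation. We call $f$ stable if the trajectory from $\hat0$ is stable.

Let $a<b$ be quiescent. A finite set $V\subset\Z^d$ is \emph{forcing at level $T\ge1$} for $(a,b)$ if $f^T(x)(0)=a$, where $x$ equals $a$ on $V$ and $b$ elsewhere. By monotonicity, $f^T(x)(0)\le a$ then holds for every $x\le\hat b$ that is at most $a$ on $V$. The \emph{velocity set} of the pair is
\[
K(a,b)=\bigcap\bigl\{T^{-1}\conv V\bigm| T\ge1,\ V\text{ is forcing at level }T\bigr\}.
\]
It is compact and convex. It lies in $[-r,r]^d$ because $B_r$ is forcing at level one.

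\begin{definition}
The pair $(a,b)$ is \emph{shrinking} if $K(a,b)$ is empty, \emph{expanding} if $K(a,b)$ has nonempty interior, and \emph{critical} otherwise. A \emph{chain from $a$} is a sequence of quiescent states $a=a_0<\dots<a_n=\top$, with $n\ge0$. It is shrinking if every pair $(a_{q-1},a_q)$ is shrinking. The \emph{stability condition} holds if there is a shrinking chain from $0$.
\end{definition}

The sum of forcing sets at levels $T$ and $T'$ is forcing at level $T+T'$. By compactness, a pair is therefore shrinking exactly when finitely many forcing sets at a common level $T$ have convex hulls with no common point. This is the definition in \citet{gt}. The level can be replaced by any multiple, and the sets can be taken inside $B_{rT}$.

\section{Stability under independent errors}\label{sec:ind}

\subsection{The extremal state}

We first consider the simplest perturbations. It is useful to allow any quiescent background and any quiescent ceiling.

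\begin{definition}
Let $a\le b$ be quiescent and let $\eps\in(0,1)$. Each site $(y,t)$ with $t\ge1$ is an \emph{error} with probability $\eps$, independently of the others. The process $X^{a,b}$ starts from $\hat a$. It takes the value $b$ at errors and follows $f$ at all other sites. The state $a$ is \emph{stable below $b$} if $\sup_t\PP(X^{a,b}_t(0)\ne a)\to0$ as $\eps\to0$.
\end{definition}

If $f$ is stable, then $0$ is stable below $\top$. If it is not, one might expect the long-run law to mix several states, in proportions that depend on the rule. This does not happen.

\begin{theorem}\label{thm:limit}
Let $a\le b$ be quiescent. Among the quiescent states in $[a,b]$ that are stable below $b$, there is a least one, $E(a,b)$. Moreover,
\[
\lim_{t\to\infty}\PP\bigl(X^{a,b}_t(0)\ge E(a,b)\bigr)=1\ \text{ for every }\eps,
\qquad
\lim_{\eps\to0}\lim_{t\to\infty}\PP\bigl(X^{a,b}_t(0)=E(a,b)\bigr)=1.
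\]
\end{theorem}

To see why, run two copies with independent errors and a third copy with the union of the errors. The third copy lies above both. All three have the same law in the zero-noise limit, so they must agree, and two independent copies can agree only if that law is a point mass. Write $\aind=E(0,\top)$.

When the limit is the ceiling itself, it is reached quickly.

\begin{proposition}\label{prop:rate}
If $E(c,b)=b$, then for every $\eps$ the probability $\PP(X^{c,b}_t(0)\ne b)$ decays exponentially in $t$.
\end{proposition}

\subsection{Necessity of the stability condition}

\begin{theorem}\label{thm:converse}
Suppose that the quiescent state $a_0$ is stable below $\top$. Then there is a chain $a_0<\dots<a_n=\top$ such that, for every $q$, the state $a_{q-1}$ is stable below $a_q$ and the pair $(a_{q-1},a_q)$ is not expanding. If $d=1$, the chain is shrinking.
\end{theorem}

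We build the chain from the top. Given $b$, take a maximal state $a<b$ that is stable below $b$. By Theorem~\ref{thm:limit}, noise carries every quiescent state in $(a,b]$ up to $b$. By Proposition~\ref{prop:rate}, the region behind a front is then restored to $b$ in much less time than the front needs to travel a comparable distance. If the pair were expanding, these restored fronts would gain ground in every direction, and a large island would grow forever.

The theorem can be applied even when critical pairs are present, as in the following planar example.

\begin{example}\label{ex:species}
Let $d=2$ and $S=\{0,1\}^3$. A state records which of three species are present. Put $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(-1,-1)$, and
\[
f(x)^i(y)=x^i(y+v_i)\wedge\Bigl(x^i(y+2v_i)\vee\bigvee_{k\ne i}x^k(y+v_i)\Bigr).
\]
A particle of species $i$ moves by $-v_i$. It survives the move if it is followed by another particle of its species or shares its cell with a different species.
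\end{example}

\begin{claim}\label{claim:species}
The automaton in Example~\ref{ex:species} erases every finite island in time linear in its diameter, but it is not stable. If the protection by other species is removed, it is stable.
\end{claim}

\section{Stability under bursts}\label{sec:burst}

\subsection{Bursts and the exact criterion}

A single disturbance may corrupt many neighboring cells. We represent it by an integer radius $R_{y,t}\ge0$. The burst at $(y,t)$ corrupts, at time $t$, the cells $y'$ with $\|y'-y\|<R_{y,t}$.

\begin{definition}
Let $\alpha>0$. Under \emph{$\alpha$-bursts} of intensity $\eps$, the radii are independent, with $\PP(R_{y,t}\ge N)=\eps N^{-d-1-\alpha}$ for integers $N\ge1$. Corrupted cells are set to $\top$, and all other cells follow $f$. The automaton is \emph{stable under $\alpha$-bursts} if the process from $\hat0$ satisfies $\sup_t\PP(X_t(0)\ne0)\to0$ as $\eps\to0$.
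\end{definition}

The restriction $\alpha>0$ cannot be relaxed.\footnote{A burst of radius greater than $2N$, centered within distance $N$ of a cell between $N/(2r)$ and $N/r$ steps earlier, leaves that cell in state $\top$. When $\alpha=0$, these events have probabilities bounded away from zero for large $N$, and they are independent along $N=4^k$.} Sufficiency holds in the whole range, and it needs neither independence nor any restriction on the states written by the noise.

\begin{proposition}\label{prop:sufficient}
Suppose that there is a shrinking chain from $a$, and let $\alpha>0$. There is a constant $C$ with the following property. Let the radii satisfy
\begin{equation}\label{eq:bounded}
\PP(R_{z_i}\ge N_i\text{ for all }i)\le\prod_i\eps N_i^{-d-1-\alpha}
\end{equation}
for all finite families of distinct sites $z_i$ and integers $N_i\ge1$. Let $X$ follow $f$ at all uncorrupted sites, with $X_0\le\hat a$. Then $\PP(X_t(y)\not\le a)\le C\eps$ at every site.
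\end{proposition}

An $\eps$-perturbation is the special case in which all radii are at most one. For heavy tails, the converse also holds.

\begin{theorem}\label{thm:burst}
Among the quiescent states from which there is a shrinking chain, there is a least one, $\abur$. For every $\alpha\in(0,1/2)$, the process from $\hat0$ under $\alpha$-bursts satisfies
\[
\lim_{t\to\infty}\PP(X_t(0)\ge\abur)=1\ \text{ for every }\eps,
\qquad
\sup_t\PP(X_t(0)\not\le\abur)\le C\eps.
\]
In particular, $f$ is stable under $\alpha$-bursts if and only if the stability condition holds.
\end{theorem}

Critical pairs cause no difficulty here. An island of radius $N$ need not grow, but restoration by the noise keeps it alive for a time close to $N^{3/2}$. Bursts of radius $N$ are then frequent enough for such islands to cover space-time.

\subsection{Comparison of the noise models}

By Proposition~\ref{prop:sufficient}, the state $\abur$ bounds the zero-noise limits of all perturbations that satisfy~\eqref{eq:bounded}. Theorem~\ref{thm:burst} shows that the bound is attained. The next result says when independent errors already attain it.

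\begin{corollary}\label{cor:compare}
We have $\aind\le\abur$. Equality holds if $d=1$, or if there is no critical pair $(a,b)$ with $a$ stable below $b$. In these cases the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The stability condition holds.
\item The automaton is stable.
\item The state $0$ is stable below $\top$.
\item The automaton is stable under $\alpha$-bursts for every $\alpha>0$.
\end{enumerate}
\end{corollary}

For $d=1$ and totally ordered states, the equivalence of (i) and (ii) is the theorem of \citet{gt}.

\section{Memory on the line}\label{sec:line}

\citet{gacs01} constructed a one-dimensional automaton that remembers a bit in spite of noise. One could hope for a monotone construction in which the two values of the bit are two stable trajectories. Partial orders leave much room for this, since any automaton can be simulated on an antichain of a larger lattice. The next result shows that it is impossible.

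\begin{corollary}\label{cor:memory}
If $d=1$, every stable trajectory equals $\hat a_{\mathrm{ind}}$ from some time on.
\end{corollary}

The reason is that, on the line, the forcing sets that erase high islands also make low islands grow. The corollary concerns stability against all small perturbations. It makes no claim about ergodicity for a fixed noise law, the problem studied by \citet{gray}.

\section{Conclusion}\label{sec:conclusion}

Joining independent perturbations shows that the zero-noise limit of a monotone automaton under independent upward errors is a single state. This yields a converse to the G\'acs--T\"orm\"a condition that uses neither the geometry of the line nor a total order. The condition is exact under heavy-tailed bursts in every dimension, and under independent errors on the line. Under independent errors in higher dimensions, it can fail to be necessary only through a critical pair that is itself stable. We have not classified those pairs.

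\appendix
\section{Appendix}

Section~\ref{app:prep} contains three lemmas on fronts and islands. Section~\ref{app:ind} proves the results on independent errors, and Section~\ref{app:burst} proves the remaining results. We call a sequence \emph{negligible} if it decays faster than every power, and we put $H=2r\sqrt d$.

\subsection{Technical preparations}\label{app:prep}

Fix quiescent states $a<b$. In this subsection, a process takes values in $[a,b]$, and the noise writes the state $b$. The noise consists of independent errors or of $\alpha$-bursts. All processes use the same noise, so their order is preserved over time. For quiescent $c\in[a,b]$, let $\theta^c_t$ be the probability that the process from $\hat c$ differs from $b$ at $(0,t)$.

For a unit vector $u$ and $s\in\R$, let $\xi^u_s$ equal $b$ on $\{z\mid z\cdot u\ge s\}$ and $a$ elsewhere. The following observation is immediate from monotonicity and the finite radius.

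\begin{enumerate}[label=(P)]
\item If $X_{t+L}(y)\ne b$, then $X_t(y')\ne b$ for some $y'\in y+B_{rL}$. Suppose also that the process started at time $t$ from $\xi^u_s(\cdot-y)$ equals $b$ at $(y,t+L)$. Then $y'$ can be chosen with $(y'-y)\cdot u\ge s$.
\end{enumerate}

Given an integer $L'\ge1$, let $G(y,t)$ be the event that, for every quiescent $c\in(a,b]$, the process started from $\hat c$ at time $t-L'$ equals $b$ at $(y,t)$. It fails with probability at most $\sum_c\theta^c_{L'}$. On this event, a flat front carries the state $b$ at nearly its full speed.

\begin{lemma}\label{lem:front}
Let $w\in K(a,b)$, let $u$ be a unit vector, and let $L\ge L'+M$. Put $D=H(M+L')$. On $G(0,L)$, the process from $\xi^u_s$ equals $b$ at $(0,L)$ whenever $s\le Lw\cdot u-D$.
\end{lemma}

\begin{proof}
Let $\phi_t(s)=f^t(\xi^u_s)(0)$. It is decreasing in $s$, and $f^t(\xi^u_s)(z)=\phi_t(s-z\cdot u)$. Put $T=L-L'$ and $s_0=Tw\cdot u$. The set $\{z\in B_{rT}\mid z\cdot u<s_0\}$ is not forcing at level $T$, since its convex hull does not contain $Tw$. Hence $\phi_T(s_0)>a$.

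Put $\ell=r\sqrt d\,M$ and $c'=\phi_{T-M}(s_0-\ell)$. Let $c$ be the state of $f^M(\hat c')$, which is quiescent by Assumption~\ref{ass:main}. For $z\in B_{rM}$ we have $|z\cdot u|\le\ell$, and so
\[
f^{T-M}(\xi^u_{s_0})(z)\le c'\le f^{T-M}(\xi^u_{s_0-2\ell})(z).
\]
Applying $f^M$ gives $a<\phi_T(s_0)\le c\le\phi_T(s_0-2\ell)$.

Now let $s\le Lw\cdot u-D$. Since $|w\cdot u|\le r\sqrt d$, every $z\in B_{rL'}$ satisfies $s-z\cdot u\le s_0-2\ell$. Noise only raises states, so the process from $\xi^u_s$ is at least $c$ on $B_{rL'}$ at time $T$. On $G(0,L)$, it therefore equals $b$ at $(0,L)$.
\end{proof}

The next lemma turns fronts that gain ground in every direction into a growing island.

\begin{lemma}\label{lem:island}
Consider independent errors with a fixed $\eps$. Let $w\in[-r,r]^d$ and $\delta\in(0,1]$. Let $\pi_L$ be the probability that, for some unit vector $u$, the process from $\xi^u_{L(w\cdot u+\delta)}$ differs from $b$ at $(0,L)$. If $\pi_L$ is negligible, then $\PP(X^{a,b}_t(0)=b)\ge1/2$ for some $t$.
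\end{lemma}

\begin{proof}
Write $X=X^{a,b}$ and fix a large $L$. Call $(y,j)$ \emph{bad} if the event defining $\pi_L$ occurs after translation by the cell $y$ and the time $1+(j-1)L$. Such events are independent for distinct $j$, and independent of the errors at time one. Put
\[
\rho_j=H^2L/\delta+\delta Lj/4,\qquad \rho=\rho_0+HL+\delta L/2.
\]
With probability tending to one as $n\to\infty$, there is a cell $z$ with $|z-nLw|\le\delta Ln/4$ such that all cells within Euclidean distance $\rho$ of $z$ are errors at time one. Condition on the errors at time one and fix such a $z$.

Suppose that $X_{1+nL}(0)\ne b$. Starting from $y_n=0$, use (P) to choose $y_{n-1},\dots,y_0$ with $X_{1+jL}(y_j)\ne b$ and $y_{j-1}\in y_j+B_{rL}$. Put $e_j=y_j+jLw-z$, so that $|e_{j-1}-e_j|\le HL$. If $(y_j,j)$ is not bad and $|e_j|>\rho_0$, take $u=-e_j/|e_j|$ in (P). Then $(e_{j-1}-e_j)\cdot u\ge\delta L$, and
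\[
|e_{j-1}|^2\le|e_j|^2-2\delta L|e_j|+H^2L^2\le\bigl(|e_j|-\delta L/2\bigr)^2 .
\]

We have $|e_n|\le\rho_n$ and $|e_0|>\rho$. Let $J\ge1$ be the least index with $|e_J|\le\rho_J$. Let $m$ be the number of bad pairs $(y_j,j)$ with $1\le j\le J$. Then
\[
\rho<|e_0|\le\rho_J+HL+mHL-(J-1-m)\delta L/2,
\]
which gives $m>\gamma J$ with $\gamma=\delta/(4H+2\delta)$. The number of possible sequences $(y_J,\dots,y_1)$ is at most $(2\rho_J+1)^d(2rL+1)^{dJ}\le(C_0L)^{2dJ}$, where $C_0$ does not depend on $L$ or $J$. Each sequence has more than $\gamma J$ bad pairs with probability at most $2^J\pi_L^{\gamma J}$. The conditional probability that $X_{1+nL}(0)\ne b$ is thus at most
\[
\sum_{J\ge1}\bigl(2(C_0L)^{2d}\pi_L^{\gamma}\bigr)^J .
\]
Choose $L$ so that this is at most $1/4$, and then let $n$ be large.
\end{proof}

On the line, the errors themselves make a front gain ground.

\begin{lemma}\label{lem:line}
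Let $d=1$ and consider independent errors with a fixed $\eps$. Suppose that $\theta^c_t$ decays exponentially for every quiescent $c\in(a,b]$, and let $w\in K(a,b)$. Then the sequence $\pi_L$ of Lemma~\ref{lem:island} is negligible for some $\delta\in(0,1]$.
\end{lemma}

\begin{proof}
By reflection, it suffices to treat $u=1$. Let $Z$ be the process from $\xi^1_0$. The \emph{depth} of a site $(z,t)$ is $h=z+tw$. Let $\tau$ be the first time $t\ge1$ at which $Z_t=b$ at all sites of depth at least $-2$.

We first show that $\tau$ has finite moments of all orders. Let $t=j^2$ with $j$ large. The cells $z\ge rt$ are in state $b$. For a cell $z<rt$ of large depth $h$, apply Lemma~\ref{lem:front} with $L=t$ and $L'=\min\{j,\lfloor h/H\rfloor-M\}$. It shows that $Z_t(z)=b$ on the corresponding event $G(z,t)$, whose failure probability is exponentially small in $L'$. There are $O(j^2)$ such cells. Hence there is $h_0$ such that, for all large $j$, these events hold simultaneously at all depths above $h_0$ with probability at least $1/2$. Require also that the sites of depth in $[-2,h_0]$ at time $t$ are errors. Both requirements are increasing events, so by Harris's inequality they hold together with probability at least $\eps^{h_0+3}/2$. They imply $\tau\le j^2$, and they depend only on the errors at times in $(j^2-j,j^2]$. These intervals are disjoint, so $\PP(\tau>j^2)$ decays exponentially in $j$.

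At time $\tau$, lower the configuration to $a$ outside the half-line just obtained, and repeat. After $k$ repetitions, at a time $\sigma$ that is a sum of $k$ independent copies of $\tau$, we have $Z_\sigma=b$ on $\{z\ge-\sigma w-k\}$. Take $\delta=1/(8\EE\tau)$ and $k=\lceil2\delta L\rceil$. The central moment of order $2p$ of $\sigma$ is $O(L^p)$ for every $p$, so $\PP(\sigma>L/2)$ is negligible.

If $\sigma\le L/2$, apply Lemma~\ref{lem:front} over the remaining time $L-\sigma$, with $L'=\lceil\sqrt L\rceil$. Consider the cell $z=-\lceil L(w+\delta)\rceil$ at time $L$. Its depth relative to the new half-line is at least $z+Lw+k\ge\delta L-1$, which exceeds $D$ for large $L$. Thus $Z_L(z)=b$ outside an event of negligible probability. Translating by $-z$ proves the lemma.
\end{proof}

\subsection{Proofs for Section~\ref{sec:ind}}\label{app:ind}

The proof of Theorem~\ref{thm:limit} has two steps. The first shows that the zero-noise limit is a point mass. The second identifies its state.

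\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Step 1. Since $X^{a,b}_1\ge X^{a,b}_0$, the law of $X^{a,b}_t(0)$ increases stochastically with $t$. It also increases with $\eps$. Let $\mu_\eps$ be its limit as $t\to\infty$, and let $\mu$ be the limit of $\mu_\eps$ as $\eps\downarrow0$.

Let $X^1,X^2$ be copies of $X^{a,b}$ with independent error sets of density $\eps$. Let $X$ use the union of the two sets, which has density $2\eps-\eps^2$. Then $X\ge X^1$ and $X\ge X^2$. Let $\chi(c)$ be the number of states below $c$. This function is integer valued and strictly increasing, so
\[
\PP\bigl(X_t(0)\ne X^i_t(0)\bigr)\le\EE\chi(X_t(0))-\EE\chi(X^i_t(0)),\qquad i=1,2.
\]
As $t\to\infty$ and then $\eps\to0$, both expectations tend to $\int\chi\,d\mu$. Thus two independent draws from $\mu$ agree almost surely, and $\mu$ is the point mass at some state $E$. Since $\mu_\eps$ dominates $\mu$, both limits in the theorem hold for this state.

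\medskip\noindent
Step 2. For small $\eps$ and large $t$, the following has positive probability: $X^{a,b}_t=E$ on $B_r$, the site $(0,t+1)$ is not an error, and $X^{a,b}_{t+1}(0)=E$. Hence $E$ is quiescent.

Fix $\eps$ and $t'$. As $t\to\infty$, we have $X^{a,b}_t\ge E$ on $B_{rt'}$ with probability tending to one. The Markov property and monotonicity give
\[
\PP(X^{E,b}_{t'}(0)>E)\le\mu_\eps(\{c\mid c>E\}).
\]
The right side tends to zero with $\eps$, so $E$ is stable below $b$. Finally, if a quiescent $c\in[a,b]$ is stable below $b$, then $X^{a,b}\le X^{c,b}$ implies $E\le c$.
\end{proof}

For Proposition~\ref{prop:rate}, we use two results from \citet[Theorem~1.1 and Lemma~3.1]{drt}. The first goes back to \citet{osss}.
\begin{enumerate}[label=(D\arabic*)]
\item Let $g$ be an increasing $[0,1]$-valued function of finitely many independent bits $\omega_e$. For a decision tree that determines $g$, let $\delta_e$ be the probability that it queries $\omega_e$. Then $\operatorname{Var}(g)\le\sum_e\delta_e\operatorname{Cov}(g,\omega_e)$.
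\item Let $g_0,g_1,\dots$ be a convergent, uniformly bounded sequence of nonnegative, increasing, differentiable functions on $[0,\beta_0]$. Suppose that $g_t'\ge tg_t/\sum_{k<t}g_k$ for $t\ge1$. Then there is $\beta_1\in[0,\beta_0]$ such that $g_t(\beta)$ decays exponentially for $\beta<\beta_1$, and $\lim_tg_t(\beta)\ge\beta-\beta_1$ for $\beta>\beta_1$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
We may assume $c<b$. Write $\theta_t(\eps)=\PP(X^{c,b}_t(0)\ne b)$ and $\Sigma_t=\sum_{k<t}\theta_k$. The indicator $g$ of $\{X^{c,b}_t(0)=b\}$ is an increasing function of the errors in the backward cone of $(0,t)$.

For $k\in\{1,\dots,t\}$, let $Y$ be the process started from $\hat c$ at time $k$, so that $Y\le X^{c,b}$. Compute $Y$ in the cone, in order of increasing time. Query a site $(y,t')$ only if $f(Y_{t'-1})(y)\ne b$, since otherwise $Y_{t'}(y)=b$ in any case. If $Y_t(0)=b$, then $g=1$ and we stop. If not, query all remaining sites. This tree queries $(y,t')$ with probability at most $\mathbf 1_{\{t'>k\}}\theta_{t'-k}/(1-\eps)+\theta_{t-k}$. The average of this bound over $k$ is at most $2\Sigma_t/((1-\eps)t)$.

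We have $\sum_e\operatorname{Cov}(g,\omega_e)=-\eps(1-\eps)\theta_t'$ and $\operatorname{Var}(g)=\theta_t(1-\theta_t)\ge\eps\theta_t$. Averaging (D1) over $k$ therefore gives $-\theta_t'\ge t\theta_t/(2\Sigma_t)$. For any $\beta_0<1$, the functions $g_t(\beta)=2\theta_t(1-\beta)$ satisfy the hypotheses of (D2). Their limit is zero by Theorem~\ref{thm:limit}, so $\beta_1=\beta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $b>a_0$ be quiescent. Since $X^{a_0,b}\le X^{a_0,\top}$, the state $a_0$ is stable below $b$. We can thus choose a maximal quiescent $a\in[a_0,b)$ that is stable below $b$. Starting from $b=\top$ and repeating this choice gives a chain from $a_0$.

Consider one of its pairs $(a,b)$ and fix any $\eps$. For each quiescent $c\in(a,b]$, Theorem~\ref{thm:limit} and the maximality of $a$ give $E(c,b)=b$. By Proposition~\ref{prop:rate}, $\theta^c_t$ decays exponentially.

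Suppose that $K(a,b)$ contains the closed Euclidean ball of radius $2\delta$ around $w$, with $\delta\le1$. For each unit vector $u$, apply Lemma~\ref{lem:front} with the velocity $w+2\delta u$ and with $L'=\lceil\sqrt L\rceil$. For large $L$ we have $D\le\delta L$. The event $G(0,L)$ does not depend on $u$, so $\pi_L\le\sum_c\theta^c_{L'}$ is negligible. If $d=1$ and $K(a,b)$ is nonempty, then $\pi_L$ is negligible by Lemma~\ref{lem:line}. In either case, Lemma~\ref{lem:island} gives $\sup_t\PP(X^{a,b}_t(0)=b)\ge1/2$. As $\eps$ was arbitrary, this contradicts the stability of $a$ below $b$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:species}]
All states are quiescent. Starting from a finite island, the species move with distinct velocities and are permanently separated after a linear time. From then on, the last particle of species $i$ on each line parallel to $v_i$ dies at every step. This proves linear erasure.

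A forcing set for $(0,\top)$ at level $T$ must meet $\{kv_i\mid T\le k\le2T\}$ for each $i$, since otherwise species $i$ reaches the origin. Its convex hull then contains the origin and each $Tv_i$. Hence $K(0,\top)\supseteq\conv\{v_1,v_2,v_3\}$, and this pair is expanding. If $0<a<\top$, some species is present everywhere in $X^{a,\top}$, so no particle ever dies. Errors accumulate, and $a$ is not stable below $\top$. No pair $(a,\top)$ can therefore end a chain as in Theorem~\ref{thm:converse}, and $f$ is not stable.

Without protection, consider the chain that adds one species at a time. For the pair that adds species $i$, both $\{v_i\}$ and $\{2v_i\}$ are forcing at level one. The chain is shrinking, and Proposition~\ref{prop:sufficient} applies.
\end{proof}

\subsection{Proofs for Sections~\ref{sec:burst} and~\ref{sec:line}}\label{app:burst}

The proof of Proposition~\ref{prop:sufficient} has four steps. Step 1 traces a high state backward in time. Step 2 sorts the bursts by scale. Step 3 steers the backward path around them. Step 4 concludes that the path would reach time zero, which is impossible.

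\begin{proof}[Proof of Proposition~\ref{prop:sufficient}]
All distances in this proof are in the maximum norm. Let $a=a_0<\dots<a_n=\top$ be a shrinking chain, with $n\ge1$. Choose $T$ so that each pair $(a_{q-1},a_q)$ has finitely many forcing sets at level $T$, contained in $B_{rT}$, whose convex hulls have no common point. Let $\mathcal C_q$ be the family of these hulls and put $\bar r=rT$. By compactness, there is $\gamma\in(0,1]$ such that, for every $q$ and $v\in\R^d$, some member of $\mathcal C_q$ is at distance at least $4\gamma$ from $v$.

\medskip\noindent
Step 1. We bound the probability at the site $(0,t_0)$; other cells are treated in the same way. Put $X_t=\hat a$ for $t<0$, and let the radii be zero for $t\le0$. We now measure time backward in blocks. For $z=(y,j)\in\Z^{d+1}$, let $Q_z$ be the largest $R_{y,t}$ with $t_0-(j+1)T<t\le t_0-jT$. These variables satisfy~\eqref{eq:bounded} with $T\eps$ in place of $\eps$. We say that $z$ \em hits\em{} $(y',j)$ if $Q_z>0$ and $\|y'-y\|<Q_z+\bar r$.

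Call $(y,j)$ \emph{live in mode $q$} if $X_{t_0-jT}(y)\not\le a_{q-1}$. No site with $jT\ge t_0$ is live. Suppose that $(y,j)$ is live in mode $q$ and is not hit, and fix $C\in\mathcal C_q$. Then $X_{t_0-jT}(y)\le f^T(X_{t_0-(j+1)T})(y)$. By the definition of a forcing set, there is $y'\in y+B_{\bar r}$ such that one of the following holds:
\begin{itemize}
\item $(y',j+1)$ is live in mode $q+1$;
\item $(y',j+1)$ is live in mode $q$, and $y'-y\in C$.
\end{itemize}
A \emph{live path} is a sequence of such steps. Its mode increases at most $n-1$ times.

\medskip\noindent
Step 2. Put $\beta=\gamma/(4\bar r)$ and $\Lambda=63\bar r^2\beta^{-n}$, and fix an integer $A\ge8\Lambda/\gamma$. Define
\[
L_{-1}=0,\qquad L_0=1,\qquad L_{k+1}=A2^kL_k,\qquad \rho_k=5\bar rL_k\qquad(k\ge0).
\]
A point of $L_k\Z^{d+1}$ is \emph{$k$-bad} if, within distance $\rho_k$ of it, there is a site $z$ with $Q_z>L_{k-1}$, or, when $k\ge1$, there are two $(k-1)$-bad points more than $4\rho_{k-1}$ apart. This event involves only sites within distance $2\rho_k$ of the point. In the second alternative, the two events thus involve disjoint sets of sites.

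Unfolding the definition expresses $k$-badness as a union of events of the kind appearing in~\eqref{eq:bounded}. Let $p_k$ be the sum of the corresponding bounds. With $\lambda=2^{2d+2}$, there is a constant $C_1$ such that $p_0\le C_1\eps$ and
\[
p_k\le C_1\eps\,2^{(d+1)k}L_{k-1}^{-\alpha}+C_1\lambda^kp_{k-1}^2\qquad(k\ge1).
\]
Since $\log L_k$ grows quadratically, the first term is at most $C_2\eps\lambda^{-k}$ for some $C_2\ge C_1$. For small $\eps$, induction gives $p_k\le2C_2\eps\lambda^{-k}$.

\medskip\noindent
Step 3. A site is \emph{$k$-safe} if no $k$-bad point is within distance $L_k$ of it. It is \emph{$k$-clear} if, for every $i<k$, no $i$-bad point is within distance $\Lambda L_i$ of it. Put $\delta_k=\sum_{i<k}\Lambda/(A2^i)\le\gamma$. We prove the following statement by induction on $k$.

\begin{quote}
Let $z$ be $k$-safe, $k$-clear, and live in mode $q$. Suppose that no site within distance $2\bar rL_k$ of $z$ is hit by a site with $Q>L_k$. For every $C\in\mathcal C_q$, there is a live path from $z$ of some duration $\tau\in[L_k,2L_k]$ that ends at a $k$-clear site. Either its mode increases, or its spatial displacement is within distance $\delta_k\tau$ of $\tau C$.
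\end{quote}

We call such a path a \emph{$k$-move} with instruction $C$. For $k=0$, the hypotheses imply that $z$ is not hit, and Step 1 supplies the move.

Now let $z=(y_0,j_0)$ satisfy the hypotheses at level $k+1$. We concatenate $k$-moves. Some point of $L_{k+1}\Z^{d+1}$ within distance $L_{k+1}$ of $z$ is not $(k+1)$-bad. This has two consequences. First, no site within distance $2\bar rL_{k+1}$ of $z$ is hit by a site with $Q>L_k$. Second, the $k$-bad points within distance $(2\bar r+1)L_{k+1}$ of $z$, if there are any, all lie within distance $4\rho_k$ of one of them, $z^*=(y^*,j^*)$. Put
\[
\tau_i=21\bar r\beta^{\,i-n}L_k\quad(0\le i\le n),\qquad\text{so that}\quad 3\bar r\tau_0=\Lambda L_k .
\]
A site of the path at distance more than $\tau_n$ from $z^*$ is $k$-safe. We must arrange that every $k$-move starts at such a site. Unless stated otherwise, we use the instruction $C$ while the mode is $q$, and any admissible instruction after the mode has increased.

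Suppose that $j^*-j_0<\tau_0$. A path that came within distance $\tau_n$ of $z^*$ would do so in fewer than $2\tau_0$ steps. Then $z^*$ would be within distance $3\bar r\tau_0$ of $z$, although $z$ is $(k+1)$-clear. No change of instructions is needed in this case.

Suppose that $j^*-j_0\ge\tau_0$. For $0\le i<n$, let \emph{stage $i$} consist of the $k$-moves that start at times in $[j^*-\tau_i,j^*-\tau_{i+1})$. These moves and all earlier ones start at $k$-safe sites. Let stage $i$ begin at the cell $y$ and the time $j^*-\sigma$, so that $\sigma\ge\tau_i-2L_k\ge\tau_i/2$. Choose a hull $C'$ for the current mode at distance at least $4\gamma$ from $(y^*-y)/\sigma$. Use it as the instruction during this stage, for as long as the mode is unchanged.

In at least one of the $n$ stages, the mode does not change. Let that stage end at the cell $y'$ and the time $j^*-\sigma'$, where $0<\sigma'\le\tau_{i+1}$. By convexity, $y'-y$ is within distance $\gamma\sigma$ of $(\sigma-\sigma')C'$, hence within distance $\gamma\sigma+\bar r\sigma'$ of $\sigma C'$. Since $\gamma\tau_i=4\bar r\tau_{i+1}$,
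\[
\|y'-y^*\|\ge3\gamma\sigma-\bar r\sigma'\ge5\bar r\tau_{i+1}.
\]
From then until time $j^*+\tau_n$, the path moves by at most $2\bar r\tau_{i+1}$. It never comes within distance $\tau_n$ of $z^*$, so all later $k$-moves also start at $k$-safe sites.

It remains to choose when to stop. One of the times $j_0+L_{k+1}$ and $j_0+\tfrac32L_{k+1}$ differs from $j^*$ by at least $L_{k+1}/4>\Lambda L_k+4\rho_k+2L_k$. Stop at the first end of a $k$-move at or after that time. If there is no $z^*$, use the first of the two times. The duration $\tau$ lies in $[L_{k+1},2L_{k+1}]$, and the final site is $(k+1)$-clear. The stages last at most $\tau_0$ steps in total. If the mode never increases, the displacement is therefore within distance $\delta_k\tau+2\bar r\tau_0\le\delta_{k+1}\tau$ of $\tau C$. This completes the induction.

\medskip\noindent
Step 4. Suppose that, for every $k$, no $k$-bad point is within distance $\Lambda L_k$ of the origin of $\Z^{d+1}$. By Step 2, this fails with probability at most $(2\Lambda+1)^{d+1}\sum_kp_k=O(\eps)$. The origin is then $k$-safe and $k$-clear for all $k$. If a site with $L_{i-1}<Q\le L_i$ and $i>k$ hit a site within distance $2\bar rL_k$ of the origin, the origin would be $i$-bad. Thus the hypotheses of Step 3 hold at every level. If $X_{t_0}(0)\not\le a$, the origin is live in mode one, and there are live paths of arbitrary duration. This is impossible.
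\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:burst}]
Step 1. Let $b$ be minimal among the quiescent states from which there is a shrinking chain. Then $K(a,b)$ is nonempty for every quiescent $a<b$. Fix $\eps$ and $\alpha\in(0,1/2)$, and let the bursts write $b$. We show by downward induction that $\theta^a_t$ is negligible for every quiescent $a\le b$. The case $a=b$ is trivial. Let $a<b$, assume the assertion for all quiescent states in $(a,b]$, and take $w\in K(a,b)$. Let $X$ be the process from $\hat a$.

Choose $\eta>0$ with $(2/3+2\eta)(1+\alpha)<1$. For large $t$, put
\[
L=\lceil t^{1/3}\rceil,\qquad L'=\lceil t^{\eta}\rceil,\qquad N=\lceil t^{2/3+2\eta}\rceil,\qquad n=\lfloor t/L\rfloor .
\]
Consider two events.
\begin{enumerate}[label=(\roman*)]
\item $G(y,t-jL)$ holds for all $y\in B_{rt}$ and $0\le j<n$.
\item There is a site $(y,t')$ with $1\le t'\le t$, $\|y-(t-t')w\|\le N$, and $R_{y,t'}\ge3N$.
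\end{enumerate}
The first fails with negligible probability, by the induction hypothesis and a union bound. The second fails with probability at most $\exp\bigl(-\eps tN^d(3N)^{-d-1-\alpha}\bigr)$, which is negligible by the choice of $\eta$. We show that together they imply $X_t(0)=b$.

Suppose not. Starting from $y_0=0$, use Lemma~\ref{lem:front} and (P) to choose $y_1,\dots,y_n$ with $X_{t-jL}(y_j)\ne b$. Put $e_j=y_j-jLw$. At each step take $u=-e_j/|e_j|$, or any $u$ if $e_j=0$. Then $|e_{j+1}-e_j|\le HL$ and $(e_{j+1}-e_j)\cdot u\ge-D$, so
\[
|e_{j+1}|^2\le(|e_j|+D)^2+H^2L^2 .
\]
By induction, $|e_j|\le jD+HL\sqrt j=O(t^{2/3+\eta})$. For large $t$, this is at most $N$.

Take $(y,t')$ as in (ii), and let $j=\lfloor(t-t')/L\rfloor$. Fewer than $L$ steps separate $t'$ from $t-jL$. Since $b$ is quiescent, $X_{t-jL}=b$ at all cells at distance less than $3N-rL$ from $y$. But $\|y_j-y\|\le2N+rL<3N-rL$ for large $t$. This contradiction completes the induction.

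\medskip\noindent
Step 2. Let $X$ now be the process from $\hat0$ with bursts that write $\top$. It dominates the process in which they write $b$, so $\PP(X_t(0)\ge b)\to1$ for every $\eps$. If there is a shrinking chain from $b'$, Proposition~\ref{prop:sufficient} gives $\PP(X_t(0)\le b')\ge1-C\eps$. Taking $\eps$ small and $t$ large yields $b\le b'$. Thus $b$ is the least such state, and both assertions hold with $\abur=b$. The stability condition is the statement $\abur=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compare}]
By Proposition~\ref{prop:sufficient}, $\abur$ is stable below $\top$. Theorem~\ref{thm:limit} gives $\aind\le\abur$. In the two cases listed, the chain that Theorem~\ref{thm:converse} provides from $\aind$ is shrinking, so $\abur\le\aind$. Proposition~\ref{prop:sufficient} shows that (i) implies (ii) and (iv). Each of these implies (iii), since independent errors form an $\eps$-perturbation and are dominated by $\alpha$-bursts. Finally, (iii) says that $\aind=0$, which gives $\abur=0$ and hence (i).
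\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:memory}]
Apply Theorem~\ref{thm:limit} to the reversed order, with errors that write $0$. It gives a quiescent state $\bar a$ that is stable against such errors. Started from any configuration, a cell is at most $\bar a$ with probability tending to one, uniformly over cells. In the same way, errors that write $\top$ make a cell at least $\aind$. A stable trajectory agrees with each of these two perturbations at every site with probability at least $1/2$, once $\eps$ is small. Hence it lies between $\aind$ and $\bar a$ from some time on. It remains to show $\bar a\le\aind$.

Suppose not. Take a shrinking chain $\aind=a_0<\dots<a_n=\top$ from Theorem~\ref{thm:converse}, and choose $q$ with $\bar a\le a_q$ and $\bar a\not\le a_{q-1}$. As $d=1$, the pair $(a_{q-1},a_q)$ has forcing sets $U,V$ at a common level $T$ with $\max U<\min V$. Suppose that a configuration below $\hat a_q$ is at most $a_{q-1}$ on an interval $[i,i']$ with $i'-i\ge N:=\max V-\min U$. After $T$ steps, it is at most $a_{q-1}$ on the longer interval $[i-\min V,\,i'-\max U]$.

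Let $X$ start from the constant configuration $\bar a$, with errors that write $0$. It stays below $\hat a_q$. For each $j\ge1$ with $jT<t$, there is thus an interval of $N+1$ cells such that errors on all of them at time $t-jT$ force $X_t(0)\le a_{q-1}$. These events are independent, and each has probability $\eps^{N+1}$. Hence $\PP(X_t(0)=\bar a)\to0$ for every $\eps$, contrary to the stability of $\bar a$.
\end{proof}

\end{document}
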